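\documentclass[reqno,12pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathscr D}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\RuHom}{\operatorname{\mathbf{R}\underline{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lev}{lev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
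\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Koszul Calabi-Yau algebra which is not semiprime]{A Koszul Calabi-Yau Algebra of Polynomial Growth Which Is Not Semiprime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $0$. An indecomposable AS-regular algebra over a finite dimensional $k$-algebra has been expected to be prime, in analogy with the conjecture that connected graded AS-regular algebras of polynomial growth are domains. We show that this fails even for Koszul Calabi-Yau algebras of polynomial growth. For every $d\geq 5$, we construct a Koszul Calabi-Yau algebra on a strongly connected quiver, of global dimension $d$ and of GK-dimension $d$, which has an ideal of square zero growing as fast as the algebra itself. The construction rests on a criterion for a one-point extension of a quasi-Fano algebra to be quasi-Fano, applied to the product of two noncommutative del Pezzo surfaces.
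\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
In 1987, M. Artin and W. F. Schelter \cite{AS} singled out a class of connected graded algebras, now called AS-regular algebras, which serve as the homogeneous coordinate rings of quantum projective spaces. In 1991, M. Artin, J. Tate and M. Van den Bergh \cite{ATV} conjectured that those of finite GK-dimension are noetherian domains. The domain property expresses that a quantum projective space is reduced and irreducible. For noetherian AS-regular algebras, it was proved when the global dimension and the GK-dimension are equal and at most $4$ \cite{ATV}, under the Auslander condition \cite{Le}, and in the presence of a polynomial identity \cite{SZ}.

H. Minamoto and I. Mori \cite{MM} extended AS-regularity to graded algebras whose degree zero part is a finite dimensional algebra $R$. This is the class which appears in the categorical characterization of quantum projective spaces by I. Mori and K. Ueyama \cite{MU}. It contains the higher preprojective algebras of \cite{HIO}, and it is essentially the class of locally finite graded twisted Calabi-Yau algebras \cite{RR1}. Such an algebra usually has nontrivial idempotents, so the natural substitute for the domain property is primeness.

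\begin{question} \label{ques.intro}
Let $A$ be an indecomposable AS-regular algebra over $R$. Is $A$ prime? Is this true at least when $A$ is Koszul and of finite GK-dimension?
\end{question}

M. L. Reyes and D. Rogalski \cite[Section 1]{RR3} expect an affirmative answer for all indecomposable graded twisted Calabi-Yau algebras. Refining a method of J. Y. Guo \cite{Guo}, they proved it in dimension $2$ for quivers in which at least two arrows leave each vertex. The best behavior is expected in finite GK-dimension \cite{RR2}, and in dimension $2$ this condition is equivalent to being noetherian \cite[Theorem 6.6]{RR1}. V. G\'elinas \cite{Ge} found AS-regular algebras which are not graded coherent, but they have exponential growth. Our main result answers both parts of Question \ref{ques.intro} in the negative.

\begin{theorem}[Theorem \ref{thm.main}]
Let $k$ be a field of characteristic $0$. For every $d\geq 5$, there exists a graded $k$-algebra $A$ with $A_0=k^{37}$ having the following properties.
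\begin{enumerate}
\item $A$ is Koszul, Calabi-Yau, and AS-regular over $A_0$ of dimension $d$ and of Gorenstein parameter $d$.
\item $\GKdim A=d$.
\item The quiver of $A$ is strongly connected. In particular, $A$ is indecomposable.
\item $A$ has a graded two-sided ideal $I$ such that $I^2=0$, $I_1\neq 0$, and $\dim_k I_{\leq m}$ grows like $m^d$. In particular, $A$ is not semiprime.
\item $A$ is neither right nor left noetherian.
\end{enumerate}
\end{theorem}

The construction needs more than one vertex, and it does not decide the conjecture of \cite{ATV} for connected graded algebras.

The idea is as follows. On the level of derived categories, blowing up a point of a surface amounts to forming the one-point extension by that point \cite{Or}. Van den Bergh \cite{V} showed that one can also blow up a point of a noncommutative surface, where the Serre functor may move the point along an infinite orbit. We imitate this in dimension $4$, with a curve in place of the point. The curve is a module $N$ over a quasi-Fano algebra $R$ whose self-extensions are those of a $3$-sphere, as in \cite{ST}, and which has no extensions to its positive anticanonical twists. We prove that the one-point extension $R[N]$ is again quasi-Fano (Theorem \ref{thm.ext}). Unlike a blowing up, this operation enlarges the anticanonical ring. If the curve bounds a suitable surface, then a large piece of the new part is nilpotent (Theorem \ref{thm.nil}). We obtain such a surface as the product of two exceptional lines on noncommutative del Pezzo surfaces of degree $6$ (Propositions \ref{prop.prod} and \ref{prop.line}).

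In the appendix, we extend the main result to every field which is not algebraic over a finite field.

\subsection{Notation}
All algebras and unadorned tensor products are over a field $k$, and $D$ denotes the $k$-dual. Modules are right modules unless stated otherwise. Paths in a quiver are composed from left to right, and $e_\alpha$ is the idempotent at a vertex $\alpha$. Every finite dimensional algebra in this paper is given by a quiver with admissible relations.

For such an algebra $R$, let $\fmod R$ be the category of finite dimensional $R$-modules, and put $\cD(R):=\cD^b(\fmod R)$. We say that $X\in \cD(R)$ \emph{is a module} if its cohomology is concentrated in degree $0$. For $X,Y\in\cD(R)$, we write
$$\Hom^\bullet(X,Y):=\bigoplus_{q\in \ZZ}\Hom_{\cD(R)}(X,Y[q]).$$
If the two outer terms of a distinguished triangle $X\to Y\to Z\to$ are modules, then so is $Y$, and the triangle is a short exact sequence. We use this without comment.

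The Hilbert series of a locally finite graded vector space $V$ is $H_V(t):=\sum_i(\dim_kV_i)t^i$, and the shift is given by $V(m)_i:=V_{m+i}$. A graded algebra $A$ with semisimple $A_0$ is Koszul if the $j$-th term of the minimal graded projective resolution of $A_0$ is generated in degree $j$ for every $j$.

\begin{definition}
Let $A$ be a locally finite $\NN$-graded algebra with $A_0=R$.
\begin{enumerate}
\item (\cite[Definition 3.1]{MM}) $A$ is \emph{AS-regular over $R$} of dimension $d$ and of Gorenstein parameter $\ell$ if $\gldim R<\infty$, $\gldim A=d$, and $\RuHom_A(R,A)\cong DR(\ell)[-d]$ in the derived categories of graded right and of graded left $A$-modules.
\item $A$ is \emph{Calabi-Yau} of dimension $d$ if it is a perfect module over $A^e:=A^{o}\otimes A$, and $\RHom_{A^e}(A,A^e)\cong A[-d]$ in the derived category of bimodules.
\end{enumerate}
\end{definition}

\section{Preliminaries}

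\subsection{Quasi-Fano Algebras}
Let $R$ be a finite dimensional algebra of finite global dimension, and fix $n\geq 1$. We consider the autoequivalence
$$\theta:=\RHom_R(DR,-)[n]$$
of $\cD(R)$. Since $\theta^{-1}[n]=-\lotimes_RDR$ is the Serre functor, we have functorial isomorphisms
\begin{equation} \label{eq.serre}
\Hom(X,Y[q])\cong D\Hom(\theta Y,X[n-q]).
\end{equation}

\begin{definition}
We call $R$ \emph{quasi-Fano of dimension $n$} if $\theta^iR$ is a module for every $i\geq 0$. Its \emph{preprojective algebra} is then
$$\Pi R:=\bigoplus_{i\geq 0}\Hom(R,\theta^iR)\cong T_R(\Ext^n_R(DR,R)),$$
where $xy:=\theta^j(x)\circ y$ for $x\in (\Pi R)_i$ and $y\in (\Pi R)_j$.
\end{definition}

The global dimension of $R$ is the largest $q$ with $\Ext^q_R(DR,R)\neq 0$, so it equals $n$ in this case. Hence the definition agrees with the one in \cite{MM}, \cite{MU}, where $\theta$ is written as $-\lotimes_R\omega_R^{-1}$. In \cite{HIO}, these algebras are called $n$-representation infinite.

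\begin{theorem}[{\cite[Theorem 4.8]{Ke}, \cite[Theorem 4.2]{MM}, \cite[Theorem 4.36]{HIO}}] \label{thm.CY}
If $R$ is quasi-Fano of dimension $n$, then $\Pi=\Pi R$ is AS-regular over $R$ of dimension $n+1$ and of Gorenstein parameter $1$. It is Calabi-Yau, with $\RuHom_{\Pi^e}(\Pi,\Pi^e)\cong \Pi(1)[-n-1]$ in the derived category of graded bimodules.
\end{theorem}

For a finite dimensional graded $\Pi$-module $S$, it follows that
\begin{equation} \label{eq.dual}
\RuHom_\Pi(S,\Pi)\cong \RuHom_{\Pi^e}(\Pi,\Pi\otimes DS)\cong DS(1)[-n-1]
\end{equation}
in the derived category of graded left $\Pi$-modules.

\begin{example} \label{ex.qf}
\begin{enumerate}
\item Let $T$ be a tilting bundle on a smooth projective variety $X$ of dimension $n$, and $R=\End_X(T)$. By the uniqueness of the Serre functor, the equivalence $\RHom_X(T,-):\cD^b(\coh X)\to\cD(R)$ carries $-\otimes\omega_X^{-1}$ to $\theta$. Thus $R$ is quasi-Fano of dimension $n$ if $\Ext_X^q(T,T\otimes\omega_X^{-i})=0$ for all $q>0$ and $i\geq 0$ (cf. \cite[Section 3.2]{MU}).
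\item Let $R_1,R_2$ be quasi-Fano of dimensions $n_1,n_2$, and take $n=n_1+n_2$ for $R_1\otimes R_2$. The K\"unneth formula gives functorial isomorphisms
\begin{align*}
\Hom^\bullet(X_1\otimes X_2,Y_1\otimes Y_2)&\cong \Hom^\bullet(X_1,Y_1)\otimes\Hom^\bullet(X_2,Y_2),\\
\theta(X_1\otimes X_2)&\cong\theta X_1\otimes\theta X_2 .
\end{align*}
Hence $R_1\otimes R_2$ is quasi-Fano of dimension $n$, and its preprojective algebra is the Segre product $\bigoplus_i(\Pi R_1)_i\otimes(\Pi R_2)_i$ (cf. \cite{HIO}).
\end{enumerate}
\end{example}

\subsection{One-point Extensions}
Let $R$ be a finite dimensional algebra of finite global dimension, and $N\in\fmod R$. The one-point extension of $R$ by $N$ (see \cite{Ri}) is
$$R'=R[N]:=\begin{pmatrix}R&0\\ N&k\end{pmatrix},\qquad\text{and we put}\quad e:=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad P:=eR'.$$
It again has finite global dimension. Fix $n\geq 2$, and let $\theta$ and $\theta'$ be the autoequivalences of $\cD(R)$ and $\cD(R')$ defined with this same $n$.

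We identify $\cD(R)$ with the full subcategory of those $Y\in\cD(R')$ for which the complex of vector spaces $Ye=\RHom(P,Y)$ is acyclic. Then $R'=R\oplus P$, and there is an exact sequence
\begin{equation} \label{eq.P}
0\to N\to P\to \Sigma\to 0,
\end{equation}
where $\Sigma=D(R'e)$ is simple and injective. The inclusion $\cD(R)\subset\cD(R')$ has the right adjoint $\res Y:=Y(1-e)$, and $\res P=N$. It also has a left adjoint $Y\mapsto\overline Y$, given by the distinguished triangle
\begin{equation} \label{eq.tri}
Ye\otimes P\to Y\to\overline Y\to
\end{equation}
whose first map is the evaluation.

\begin{lemma} \label{lem.ope}
Suppose that $\Ext^q_R(N,N)$ is $k$ for $q=0,n-1$ and is zero otherwise. For $Y\in\cD(R')$, the following hold.
\begin{enumerate}
\item There is a distinguished triangle $Ye\otimes N\to\res Y\to\overline Y\to$ in $\cD(R)$.
\item $\overline{\theta'Y}\cong\theta(\res Y)$.
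\item There is a distinguished triangle $Ye\to(\theta'Y)e\to\RHom(N,\overline Y)[n-1]\to$ in $\cD(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply $\res$ to \eqref{eq.tri}.

(2) For $X\in\cD(R)$, the two adjunctions and \eqref{eq.serre} give functorial isomorphisms
\begin{align*}
\Hom(\overline{\theta'Y},X)&\cong\Hom(\theta'Y,X)\cong D\Hom(X,Y[n])\\
&\cong D\Hom(X,\res Y[n])\cong\Hom(\theta(\res Y),X).
\end{align*}

(3) The Serre functor of $\cD(R')$ sends $P$ to $\Sigma$, so $(\theta'Y)e\cong\RHom(\Sigma,Y)[n]$. By \eqref{eq.P}, there is a distinguished triangle
$$\RHom(\Sigma,P)\to\RHom(P,P)\to\RHom(N,P)\to.$$
Its second map is $k\to\RHom(N,N)$, $1\mapsto\operatorname{id}_N$, so $\RHom(\Sigma,P)\cong k[-n]$. Since $\RHom(P,\overline Y)=0$, we also have $\RHom(\Sigma,\overline Y)\cong\RHom(N,\overline Y)[-1]$. Now apply $\RHom(\Sigma,-)[n]$ to \eqref{eq.tri}.
\end{proof}

\section{Wandering Modules and Nilpotent Ideals}

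\subsection{Wandering Modules}
We first find modules whose one-point extensions are quasi-Fano. In this and the next subsection, $R$ is a quasi-Fano algebra of dimension $n\geq 2$.

\begin{definition} \label{dfn.wan}
A module $N\in\fmod R$ is called \emph{wandering} if
\begin{enumerate}
\item[(W1)] $\Ext^q_R(N,N)$ is $k$ for $q=0,n-1$ and is zero otherwise,
\item[(W2)] $\Hom^\bullet(N,\theta^iN)=0$ for every $i\geq 1$, and
\item[(W3)] $\theta^iN$ is a module for every $i\geq 0$, and $\theta^{i}N[1]$ is a module for every $i<0$.
\end{enumerate}
In this case, we put
$$h_+(t):=\sum_{i\geq 0}\dim_k(\theta^iN)\,t^i,\qquad h_-(t):=\sum_{i\geq 1}\dim_k(\theta^{-i}N[1])\,t^i.$$
\end{definition}

Condition (W3) imitates the cohomology of the line bundles on $\PP^1$.

Fix a wandering module $N$, and let $R'=R[N]$. Let $\cL\subset\fmod R$ be the closure under extensions of the modules $\theta^jL$, where $L\in\fmod R$ is projective and $j\geq 0$, and of the modules $\theta^jN$ with $j\geq 1$. Note that $\theta\cL\subset\cL$. We define
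$$\cM:=\{Y\in\cD(R')\mid Ye\text{ is concentrated in degree }0\text{ and }\overline Y\in\cL\}.$$
It contains $\cL$ and the finitely generated projective $R'$-modules.

\begin{lemma} \label{lem.M}
Every $Y\in\cM$ is a module, and $\theta'Y\in\cM$. Moreover, there are exact sequences
\begin{gather}
0\to Ye\otimes N\to\res Y\to\overline Y\to 0, \label{eq.s1}\\
0\to Ye\otimes\theta N\to\overline{\theta'Y}\to\theta\overline Y\to 0, \label{eq.s2}\\
0\to Ye\to(\theta'Y)e\to\Ext_R^{n-1}(N,\overline Y)\to 0. \label{eq.s3}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.ope} (1), $\res Y$ is a module and \eqref{eq.s1} is exact. Since $Ye$ and $Y(1-e)$ are both concentrated in degree $0$, so is $Y$. Applying $\theta$ to \eqref{eq.s1} and using Lemma \ref{lem.ope} (2), we obtain \eqref{eq.s2} and $\overline{\theta'Y}\in\cL$.

If $L$ is projective and $j\geq 0$, then
\begin{equation} \label{eq.extL}
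\Ext^q_R(N,\theta^jL)\cong D\Hom(L,\theta^{-j-1}N[n-q])
\end{equation}
by \eqref{eq.serre}, and this vanishes for $q\neq n-1$ by (W3). Together with (W2), this shows that $\Ext^q_R(N,X)=0$ for all $X\in\cL$ and $q\neq n-1$. Hence Lemma \ref{lem.ope} (3) shows that $(\theta'Y)e$ is concentrated in degree $0$ and that \eqref{eq.s3} is exact.
\end{proof}

\begin{theorem} \label{thm.ext}
If $N$ is a wandering $R$-module, then $R'=R[N]$ is quasi-Fano of dimension $n$. For $\Pi:=\Pi R'$, the following hold.
\begin{enumerate}
\item We have
\begin{gather*}
H_{e\Pi e}(t)=\frac1{1-t},\qquad H_{e\Pi}(t)=\frac{1+h_+(t)}{1-t},\qquad H_{\Pi e}(t)=\frac{1+h_-(t)}{1-t},\\
H_\Pi(t)=H_{\Pi R}(t)+\frac{(1+h_+(t))(1+h_-(t))}{1-t}.
\end{gather*}
\item $\dim_kf\Pi_if'\geq\dim_kf(\Pi R)_if'$ for all idempotents $f,f'\in R$ and all $i\geq 0$.
\item The multiplication $\Pi_je\otimes e\Pi_m\to\Pi_{j+m}$ is injective for all $j,m\geq 0$.
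\item $\Pi$ is neither right nor left noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $R'\in\cM$, Lemma \ref{lem.M} shows that $(\theta')^iR'$ is a module for every $i\geq 0$, so $R'$ is quasi-Fano of dimension $n$.

(1), (2) Let $f\in R'$ be an idempotent, and put $Y_i:=(\theta')^i(fR')$, so that $Y_i=f\Pi_i$. The $R$-module $L:=\overline{Y_0}$ is projective. By \eqref{eq.s2} and induction on $i$, there is a surjection $\overline{Y_i}\to\theta^iL$ whose kernel is filtered by the modules $Y_je\otimes\theta^{i-j}N$ with $0\leq j<i$. If $f\in R$, then $L=fR$, which proves (2).

By (W2), \eqref{eq.s3} and \eqref{eq.extL},
$$\dim_kY_{i+1}e=\dim_kY_ie+\dim_k\Hom(L,\theta^{-i-1}N[1]).$$
By \eqref{eq.s1},
$$\dim_kY_i=\dim_kY_ie+\dim_k\theta^iL+\sum_{j=0}^i\dim_kY_je\cdot\dim_k\theta^{i-j}N.$$
For $f=e$ we have $L=0$, and for $f=1$ we have $L=R$. In both cases $Y_0e=k$. The formulas in (1) follow.

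(3) Put $Y:=(\theta')^jR'$, so that $\Pi_je=\Hom(P,Y)=Ye$. Applying $(\theta')^m$ to \eqref{eq.tri} gives a distinguished triangle
$$Ye\otimes(\theta')^mP\to(\theta')^{j+m}R'\to(\theta')^m\overline Y\to$$
whose first map is the multiplication in question. Since $\overline Y\in\cL\subset\cM$, all three terms are modules, so this map is injective.

(4) An $e\Pi e$-submodule $V$ of $\Pi e$ is recovered from the right ideal $V\Pi$ as $V=V\Pi e$. Thus, if $\Pi$ were right noetherian, then $\Pi e$ would be finitely generated over $e\Pi e$, and $\dim_k\Pi_ie$ would be bounded by (1). This is impossible by (1), because $\theta^iN\neq 0$ for all $i$. The left-hand case is proved in the same way, using $e\Pi$.
\end{proof}

\subsection{Boundaries of $\theta$-exceptional Objects}
We next describe a source of wandering modules for which $\Pi R[N]$ has a nilpotent ideal.

\begin{definition}
An object $Q\in\cD(R)$, together with a morphism $g:\theta^{-1}Q\to Q$, is called \emph{$\theta$-exceptional} if, for every $i\geq 0$, the space $\Hom^\bullet(Q,\theta^iQ)$ is one dimensional and is spanned by
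$$\theta^i(g)\circ\cdots\circ\theta^2(g)\circ\theta(g).$$
(For $i=0$, this means the identity.) Its \emph{boundary} $\partial Q$ is defined by the distinguished triangle
\begin{equation} \label{eq.bd}
\theta^{-1}Q\xrightarrow{\ g\ }Q\to\partial Q\to.
\end{equation}
\end{definition}

One may think of $g$ as the equation of an anticanonical divisor, and of $\partial Q$ as the restriction of $Q$ to this divisor.

\begin{lemma} \label{lem.bd}
Let $Q$ be $\theta$-exceptional, and $N:=\partial Q$. The following hold.
\begin{enumerate}
\item $\Hom^\bullet(N,\theta^iQ)=0$ for every $i\geq 0$.
\item $\Hom(Q,N)\cong k$.
\item The object $N$ satisfies \textup{(W1)} and \textup{(W2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the definition, the map $\Hom^\bullet(Q,\theta^iQ)\to\Hom^\bullet(\theta^{-1}Q,\theta^iQ)$ induced by $g$ is an isomorphism of one dimensional spaces.

(2) By \eqref{eq.serre}, $\RHom(Q,\theta^{-1}Q)\cong k[-n]$. Since $n\geq 2$, the triangle \eqref{eq.bd} gives $\Hom(Q,N)\cong\Hom(Q,Q)=k$.

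(3) For $i\geq 1$, the object $\theta^iN$ is the cone of a map $\theta^{i-1}Q\to\theta^iQ$, so (W2) follows from (1). Again by (1), $\RHom(N,N)\cong\RHom(N,\theta^{-1}Q)[1]$. This is the cone of a map from $\RHom(Q,\theta^{-1}Q)\cong k[-n]$ to $\RHom(\theta^{-1}Q,\theta^{-1}Q)\cong k$. Hence it is $k\oplus k[1-n]$, which is (W1).
\end{proof}

\begin{theorem} \label{thm.nil}
Let $Q\in\cD(R)$ be $\theta$-exceptional. Suppose that $Q$ and $\theta^{-1}Q[1]$ are modules, and that $N:=\partial Q$ satisfies \textup{(W3)}. Then $N$ is a wandering module containing $Q$, and $\Pi:=\Pi R[N]$ has a graded two-sided ideal $I$ such that
\begin{enumerate}
\item $I^2=0$,
\item $I_0$ contains $Q\subset N\subset R[N]$, and
\item $\dim_kI_{j+m}\geq\dim_k\Pi_je\cdot\dim_k\theta^mQ$ for all $j,m\geq 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem.bd} (3), $N$ is wandering, and \eqref{eq.bd} gives an exact sequence $0\to Q\to N\to\theta^{-1}Q[1]\to 0$. For $m\geq 0$, the object $\theta^mQ$ is an iterated extension of $Q,\theta N,\dots,\theta^mN$, so it is a module.

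If $X\in\cD(R)$ satisfies $\Hom^\bullet(N,X)=0$, then $(\theta'X)e=0$ by Lemma \ref{lem.ope} (3), and so $\theta'X\cong\theta X$ by Lemma \ref{lem.ope} (2). By Lemma \ref{lem.bd} (1) and induction,
\begin{equation} \label{eq.Q}
(\theta')^mQ\cong\theta^mQ\in\fmod R\qquad\text{for every }m\geq 0.
\end{equation}
Let $\psi:Q\to P$ be the inclusion, and let $J_m\subset e\Pi_m$ be the image of
$$\Hom(R',(\theta')^m\psi):\Hom(R',(\theta')^mQ)\to\Hom(R',(\theta')^mP).$$
By the definition of the product, $J:=\bigoplus_{m\geq 0}J_m$ is a right ideal of $\Pi$. We have $J=eJ$, and $Je=0$ by \eqref{eq.Q}. Hence the two-sided ideal $I:=\Pi J$ satisfies
$$I^2=\Pi J\Pi J=\Pi JeJ=0.$$
Since $J_0=Q$, we have proved (1) and (2).

For (3), we claim that $\Theta:=P/Q$ satisfies $\theta'\Theta\cong\Theta$. We have $\Theta e=k$, $\overline\Theta\cong Q[1]$, and $\res\Theta=N/Q\cong\theta^{-1}Q[1]$. Lemmas \ref{lem.ope} and \ref{lem.bd} (1) therefore give $(\theta'\Theta)e\cong k$ and $\overline{\theta'\Theta}\cong Q[1]$. By \eqref{eq.tri}, $\theta'\Theta$ is the cone of some morphism $Q\to P$. This morphism is nonzero, since $\Theta$ has a simple top and so $\theta'\Theta$ is indecomposable. As $\Hom(Q,P)\cong\Hom(Q,N)\cong k$, it is a nonzero multiple of $\psi$, and the claim follows.

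Thus the cone of $(\theta')^m\psi$ is a module, so $(\theta')^m\psi$ is injective, and $\dim_kJ_m=\dim_k\theta^mQ$. Now (3) follows from Theorem \ref{thm.ext} (3).
\end{proof}

\subsection{Products of Exceptional Lines}
The hypotheses of Theorem \ref{thm.nil} can be met in dimension $4$ by taking a product of two surfaces.

\begin{definition} \label{dfn.line}
Let $\Lambda$ be quasi-Fano of dimension $2$. We call $E\in\cD(\Lambda)$ an \emph{exceptional line} if
\begin{enumerate}
\item[(L1)] $E$ is $\theta$-exceptional,
\item[(L2)] $\theta^iE$ is a module for every $i\geq 0$, and $\theta^iE[1]$ is a module for every $i<0$, and
\item[(L3)] $\theta^i(\partial E)$ is a module for every $i\in\ZZ$.
\end{enumerate}
\end{definition}

\begin{remark}
A $(-1)$-curve $C$ on a commutative surface $X$ does not satisfy (L1), since $\Hom_X(\cO_C,\cO_C\otimes\omega_X^{-i})$ has dimension $i+1$. This is the reason for passing to a noncommutative surface in the next section.
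\end{remark}

\begin{proposition} \label{prop.prod}
Let $E\in\cD(\Lambda)$ be an exceptional line. Then $R:=\Lambda\otimes\Lambda$ is quasi-Fano of dimension $4$, and $Q:=E\otimes\theta E\in\cD(R)$ satisfies the hypotheses of Theorem \ref{thm.nil}.
\end{proposition}

\begin{proof}
Write $E_i:=\theta^iE$ and $g_i:=\theta^i(g):E_{i-1}\to E_i$. By Example \ref{ex.qf} (2), $R$ is quasi-Fano of dimension $4$, the object $Q$ is $\theta$-exceptional with respect to $g_0\otimes g_1$, and
$$Q_i:=\theta^iQ\cong E_i\otimes E_{i+1}.$$
Moreover, $N_i:=\theta^i(\partial Q)$ is the cone of $\gamma_i:=g_i\otimes g_{i+1}:Q_{i-1}\to Q_i$. By (L2), the following objects are modules:
$$Q_i\ \ (i\geq 0),\qquad Q_{-1}[1],\qquad Q_i[2]\ \ (i\leq -2).$$
It remains to check (W3). By (L2) and (L3), $g_i$ is an injective map of modules for $i\geq 1$, and $g_i[1]$ is a surjective map of modules for $i\leq -1$.

If $i\geq 1$, then $\gamma_i$ is injective, so $N_i$ is a module. The distinguished triangles
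$$Q_0\to N_0\to Q_{-1}[1]\to,\qquad Q_{-1}[1]\to N_{-1}[1]\to Q_{-2}[2]\to$$
show that $N_0$ and $N_{-1}[1]$ are modules. If $i\leq -2$, then $\gamma_i[2]$ is a surjective map of modules, and $N_i[1]$ is its kernel.
\end{proof}

\section{A Noncommutative del Pezzo Surface of Degree Six} \label{sec.dp}

In this section, $k$ has characteristic $0$. Our aim is to construct an exceptional line.

Consider the quiver with six vertices $0,h,h',1,2,3$ and twelve arrows
$$\xymatrix@C=5pc@R=0.8pc{
& h\ar[dr]^{u_i} & \\
0\ar[ur]^{a_1,\,a_2,\,a_3}\ar[dr]_{a'_1,\,a'_2,\,a'_3} & & i\\
& h'\ar[ur]_{u'_i} &
}$$
where $i$ runs over $1,2,3$. For a parameter $c$, let $\Lambda_c$ be its path algebra modulo the relations
\begin{equation} \label{eq.rel}
\begin{aligned}
a_2u_1&=a'_3u'_1, &\qquad a_3u_2&=a'_1u'_2, &\qquad a_2u_3&=a'_1u'_3,\\
a_3u_1&=a'_2u'_1, & a_1u_2&=a'_3u'_2, & a_1u_3&=a'_2u'_3+c\,a_3u_3.
\end{aligned}
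\end{equation}
This makes sense over any commutative ring containing $c$. The relations eliminate the six paths $a'_ju'_i$ with $j\neq i$, so $\Lambda_c$ is free of rank $30$. We put $\Lambda:=\Lambda_1$.

We use two kinds of $\Lambda_c$-modules. The module $E$ is defined by the projective resolution
\begin{equation} \label{eq.E}
0\to e_1\Lambda_c\xrightarrow{\ u_1\cdot\ }e_h\Lambda_c\to E\to 0.
\end{equation}
For a scalar $\lambda$, the module $M(\lambda)$ has rank one at each vertex, and the arrows act by
\begin{align*}
(a_1,a_2,a_3)&=(0,1,0), & (u_1,u_2,u_3)&=(\lambda,1,1),\\
(a'_1,a'_2,a'_3)&=(1,0,\lambda), & (u'_1,u'_2,u'_3)&=(1,0,1).
\end{align*}
The relations \eqref{eq.rel} hold for every $c$. Since $u_1$ acts on $M(0)$ by zero, there is a homomorphism $\pi:E\to M(0)$ sending $e_h$ to the basis element at $h$.

We first identify the case $c=0$. Let $X$ be the blowing up of $\PP^2$ at the three coordinate points. It is a toric surface with six invariant curves: the exceptional curves $C_i$, and the strict transforms $C'_i$ of the coordinate lines, where $C'_i$ is disjoint from $C_i$. Let $H$ be the pullback of the class of a line, and put $H':=2H-C_1-C_2-C_3$. Define
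$$T_0:=\cO_X(H+H')=\omega_X^{-1},\qquad T_h:=\cO_X(H),\qquad T_{h'}:=\cO_X(H'),$$
$$T_i:=\cO_X(H-C_i)=\cO_X(H'-C'_i)\quad(i=1,2,3),$$
and $T:=\bigoplus_\alpha T_\alpha$. The degree $d_\alpha$ of $T_\alpha$ on $C_1\cong\PP^1$ is
$$d_0=d_{h'}=d_1=1,\qquad d_h=d_2=d_3=0.$$

\begin{lemma} \label{lem.comm}
The following hold.
\begin{enumerate}
\item For $i\geq 1$, each $T_\alpha\otimes T_\beta^{-1}\otimes\omega_X^{-i}$ is globally generated and has no higher cohomology.
\item $T$ is a tilting bundle with $\End_X(T)\cong\Lambda_0$.
\item Under $\RHom_X(T,-)$, the map $\pi:E\to M(0)$ corresponds to a surjection $\cO_{C_1}\to\cO_x$, where $x=C_1\cap C'_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On each invariant curve, $T_\alpha$ has degree $0$ or $1$, and $\omega_X^{-1}$ has degree $1$. Hence the line bundle in question is nef. A nef line bundle on a smooth projective toric variety is globally generated and has no higher cohomology (see \cite[Theorems 6.3.12 and 9.2.3]{CLS}).

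(2) It is known that $\cO_X,T_1,T_2,T_3,T_h,T_{h'}$ is a full strong exceptional sequence (\cite{KN}; see \cite{BSS} for an arbitrary field). Removing $\cO_X$ and appending $\omega_X^{-1}$ gives another full exceptional sequence \cite{Bo}. It is strong because each $\omega_X^{-1}\otimes T_\alpha^{-1}$ is nef.

Let $u_i,u'_i$ be the sections defining $C_i,C'_i$. For $\{i,j,l\}=\{1,2,3\}$, put $a_j:=u_ju'_iu'_l$ and $a'_j:=u'_ju_iu_l$. Then $u_i$ spans $\Hom_X(T_i,T_h)$, and $a_1,a_2,a_3$ is a basis of $\Hom_X(T_h,T_0)$; the same holds for the primed symbols and $h'$. The space $\Hom_X(T_i,T_0)$ consists of the conics through two points, and has the monomial basis
$$a_iu_i,\qquad a'_iu'_i,\qquad a_ju_i=a'_lu'_i,\qquad a_lu_i=a'_ju'_i.$$
There are no other nonzero maps between distinct summands of $T$. Hence $\End_X(T)\cong\Lambda_0$.

(3) The cokernel of $u_1:T_1\to T_h$ is $\cO_{C_1}$. At the point $x$, we have $u_1=u'_2=0$, and the other four coordinates can be normalized to $1$. This gives the scalars defining $M(0)$. Finally, $\pi$ is nonzero.
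\end{proof}

\begin{lemma} \label{lem.def}
Over $\Lambda$, with $n=2$, the following hold.
\begin{enumerate}
\item $\Lambda$ is quasi-Fano of dimension $2$. We have $\dim_k(\Pi\Lambda)_i=30+108\,i(i+1)$, and $e_\alpha(\Pi\Lambda)_1e_\beta\neq 0$ for all $\alpha,\beta$.
\item $E$ satisfies \textup{(L2)}, and the complex $(\theta^iE)e_\alpha$ has Euler characteristic $i+1-d_\alpha$ for every $i\in\ZZ$.
\item $\theta^iM(0)$ is a module of dimension $6$ for every $i\in\ZZ$.
\item There is a distinguished triangle $\theta^{-1}E\xrightarrow{\ g\ }E\xrightarrow{\ \pi\ }M(0)\to$.
\end{enumerate}
\end{lemma}

\begin{proof}
All four statements hold over $\Lambda_0$ by Lemma \ref{lem.comm} and Example \ref{ex.qf} (1). Indeed, the dimension in (1) is given by the Riemann-Roch theorem, since $T$ has rank $6$ and $K_X^2=6$. The object $\theta^iE$ corresponds to $\cO_{C_1}(i)$, so $(\theta^iE)e_\alpha\cong\mathbf R\Gamma(\PP^1,\cO(i-d_\alpha))$, which gives (2). The sheaf $\cO_x$ is fixed by $-\otimes\omega_X$, and the kernel of $\cO_{C_1}\to\cO_x$ is $\cO_{C_1}(-1)$.

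We pass from $\Lambda_0$ to $\Lambda$ by semicontinuity. Let $c$ be an indeterminate, $\fo:=k[c]_{(c)}$, and $K:=k(c)$. We regard $\Lambda_c$, $E$ and $M(0)$ over $\fo$, over which they are free. The quiver has no oriented cycles, so $\Lambda_c$ has finite global dimension. Define $\theta$ and $\theta^{-1}$ on $\cD^b(\fmod\Lambda_c)$ by the same formulas as before, with the bimodule $\Hom_\fo(\Lambda_c,\fo)$ in place of $DR$. All the complexes involved are perfect, so these functors and $\RHom_{\Lambda_c}$ commute with the base changes $-\lotimes_\fo k$ and $-\otimes_\fo K$.

If $V$ is a perfect complex over $\fo$ and $V\lotimes_\fo k$ is concentrated in one degree, then $V$ is a free $\fo$-module placed in that degree. Applying this at each vertex, we obtain (1), (2) and (3) over $\Lambda_c\otimes_\fo K$.

Let $F[1]$ be the cone of $\pi$ over $\fo$. The special fibers of $\theta^{-1}E$ and $F$ both correspond to the exceptional object $\cO_{C_1}(-1)$. Hence $\RHom_{\Lambda_c}(\theta^{-1}E,F)\cong\fo$, and a generator reduces to an isomorphism. Its cone has zero special fiber, so it is zero. Thus, over $K$, the space $\Hom(\theta^{-1}E,F)$ is one dimensional and is spanned by an isomorphism.

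Finally, multiplying the four arrows $u_1,a_1,a'_2,a'_3$ by $c$ gives an isomorphism $\Lambda_c\otimes_\fo K\cong\Lambda\otimes K$ which is compatible with $E$, $M(0)$ and $\pi$. The statements just proved descend along the field extension $k\subset K$, and the result follows.
\end{proof}

The effect of the deformation is that $\theta$ now moves the point $x$ away from the curve $C_1$.

\begin{lemma} \label{lem.move}
Over $\Lambda$, we have $\theta^iM(0)\cong M(i)$ for every $i\geq 0$.
\end{lemma}

\begin{proof}
The quiver has no path of length $3$, and the six relations are linearly independent. The standard bimodule resolution of $\Lambda$, whose terms are indexed by the vertices, the arrows and the relations, therefore has length $2$. For $Y,Z\in\fmod\Lambda$, it presents $\Ext^2_\Lambda(Y,Z)$ as the cokernel of the map
\begin{equation} \label{eq.ext2}
\bigoplus_{b:\alpha\to\beta}\Hom_k(Ye_\alpha,Ze_\beta)\to\bigoplus_{\rho:0\to i}\Hom_k(Ye_0,Ze_i),
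\end{equation}
where $b$ runs over the arrows and $\rho$ over the relations. Here a path $ab$ occurring in $\rho$ contributes $\delta_aZ_b+Y_a\delta_b$ to the $\rho$-component of the image of $\delta=(\delta_b)$, where $Y_a$ and $Z_b$ denote the actions of the arrows. In particular, $\Ext^2_\Lambda(Y,Z)=0$ if $Ye_0=0$.

For $Y=M(\mu)$ and $Z=M(\lambda)$, four of the six components are as follows:
$$\begin{array}{l|l}
\text{relation}&\text{component}\\ \hline
a_3u_1-a'_2u'_1 & r_1=\lambda\delta_{a_3}-\delta_{a'_2}\\
a_1u_2-a'_3u'_2 & r_2=\delta_{a_1}-\mu\delta_{u'_2}\\
a_3u_2-a'_1u'_2 & r_3=\delta_{a_3}-\delta_{u'_2}\\
a_1u_3-a'_2u'_3-a_3u_3\quad & r_4=\delta_{a_1}-\delta_{a'_2}-\delta_{a_3}
\end{array}$$
If $\mu=\lambda+1$, then $r_4=r_1+r_2-\mu r_3$, so \eqref{eq.ext2} is not surjective. By \eqref{eq.serre}, there is a nonzero morphism
$$\varphi:\theta M(\lambda)\to M(\lambda+1).$$

Suppose that $\theta^iM(0)\cong M(i)$, and take $\lambda=i$. Then $\theta M(i)$ is a module of dimension $6$ by Lemma \ref{lem.def} (3). The module $M(i+1)$ is generated at the vertex $0$, so every proper submodule $Y$ of it has $Ye_0=0$, and then
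$$\Hom(\theta M(i),Y)\cong D\Ext^2_\Lambda(Y,M(i))=0.$$
Hence $\varphi$ is surjective, and so it is an isomorphism.
\end{proof}

\begin{proposition} \label{prop.line}
The $\Lambda$-module $E$ is an exceptional line with $\partial E\cong M(0)$.
\end{proposition}

\begin{proof}
In view of Lemma \ref{lem.def}, only (L1) remains. By \eqref{eq.E}, $\Hom^\bullet(E,Y)$ is the cohomology of the map $u_1:Ye_h\to Ye_1$ for every module $Y$. Hence $\Hom^\bullet(E,E)=k$, and $\Hom^\bullet(E,M(\lambda))=0$ whenever $\lambda\neq 0$.

For $i\geq 1$, the cone of $\theta^i(g):\theta^{i-1}E\to\theta^iE$ is $M(i)$ by Lemma \ref{lem.move}, and $i\neq 0$ in $k$. Thus $\theta^i(g)$ induces an isomorphism $\Hom^\bullet(E,\theta^{i-1}E)\to\Hom^\bullet(E,\theta^iE)$, and (L1) follows by induction.
\end{proof}

\section{Main Result}

We now combine the last two sections to answer Question \ref{ques.intro}.

\begin{theorem} \label{thm.main}
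Let $k$ be a field of characteristic $0$. For every $d\geq 5$, there exists a graded $k$-algebra $A$ with $A_0=k^{37}$ having the following properties.
\begin{enumerate}
\item $A$ is Koszul, Calabi-Yau, and AS-regular over $A_0$ of dimension $d$ and of Gorenstein parameter $d$.
\item $\GKdim A=d$.
\item The quiver of $A$ is strongly connected.
\item $A$ has a graded two-sided ideal $I$ such that $I^2=0$ and $I_1\neq 0$, and there is $\varepsilon>0$ such that $\dim_kI_{\leq m}\geq\varepsilon m^d$ for all $m\gg 0$.
\item $A$ is neither right nor left noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat $d=5$. Indeed, if $A$ and $I$ have the stated properties for $d=5$, then the polynomial extension $A[t_1,\dots,t_{d-5}]$ with $\deg t_i=1$ and its ideal $I[t_1,\dots,t_{d-5}]$ have them for $d$.

Let $\Lambda$ and $E$ be as in Section \ref{sec.dp}, and put
$$R:=\Lambda\otimes\Lambda,\qquad Q:=E\otimes\theta E,\qquad N:=\partial Q,\qquad R':=R[N].$$
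By Propositions \ref{prop.line} and \ref{prop.prod}, Theorems \ref{thm.ext} and \ref{thm.nil} apply. Thus $R'$ is quasi-Fano of dimension $4$, and $\Pi:=\Pi R'$ is Calabi-Yau of dimension $5$ by Theorem \ref{thm.CY}. The vertices of $R'$ are the $36$ pairs $(\alpha,\beta)$ of vertices of $\Lambda$ and one new vertex $*$, with $e_*=e$. The algebra $A$ will be $\Pi$ with a different grading. In particular, (5) follows from Theorem \ref{thm.ext} (4).

\smallskip
\emph{Growth.} By Lemma \ref{lem.def} (2), the complex $(\theta^iQ)e_{(\alpha,\beta)}$ has Euler characteristic $(i+1-d_\alpha)(i+2-d_\beta)$. Taking differences, we find that $(\theta^iN)e_{(\alpha,\beta)}$ has Euler characteristic
\begin{equation} \label{eq.dimN}
2i+2-d_\alpha-d_\beta .
\end{equation}
The sum of these numbers over all $(\alpha,\beta)$ is $36(2i+1)$. By (W3), $h_+(t)=36(1+t)/(1-t)^2$ and $h_-(t)=t\,h_+(t)$. By Theorem \ref{thm.ext} (1), Example \ref{ex.qf} (2) and Lemma \ref{lem.def} (1),
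$$H_\Pi(t)=\sum_{i\geq 0}\bigl(30+108\,i(i+1)\bigr)^2t^i+\frac{(1+h_+(t))(1+t\,h_+(t))}{1-t}.$$
Hence $\dim_k\Pi_i$ is a polynomial in $i$ of degree $4$ for $i\gg 0$. Since $\Pi$ is finitely generated, $\GKdim\Pi=5$, which is (2).

\smallskip
\emph{The Koszul grading.} Define the level of a vertex by
$$\lev 0:=0,\qquad \lev h=\lev h':=1,\qquad\lev 1=\lev 2=\lev 3:=2,$$
$$\lev(\alpha,\beta):=\lev\alpha+\lev\beta,\qquad\lev *:=0.$$
The levels of the vertices of $R'$ lie between $0$ and $4$. The only vertex of $R$ of level $0$ is $(0,0)$, and $Ne_{(0,0)}=0$ by \eqref{eq.dimN}. It follows that $e_vR'e_v=k$ for every vertex $v$ of $R'$, and that $\lev v<\lev w$ whenever $v\neq w$ and $e_vR'e_w\neq 0$.

Let $A$ be the algebra $\Pi$, graded by placing $e_v\Pi_ie_w$ in degree
$$5i+\lev w-\lev v.$$
This is a locally finite $\NN$-grading with $A_0=k^{37}$, and $A_{\geq 1}$ is the graded Jacobson radical of $\Pi$.

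Let $S_v$ be the simple module at a vertex $v$, and $F_\bullet$ its minimal graded projective resolution over $\Pi$. Since $\Pi$ is a perfect bimodule, $F_\bullet$ is a bounded complex of finitely generated modules. By \eqref{eq.dual}, the dual complex $\Hom_\Pi(F_\bullet,\Pi)$ is, up to a shift by $5$, the minimal projective resolution of $DS_v(1)$. Hence $F_\bullet$ has length $5$, with $F_0=e_v\Pi$ and $F_5=e_v\Pi(-1)$.

Regrade each $F_j$ by placing $(F_j)_ie_w$ in degree $5i+\lev w-\lev v$. We obtain the minimal graded projective resolution of $S_v$ over $A$, with $F_0=e_vA$ and $F_5=e_vA(-5)$. By minimality, $F_j$ is generated in degrees at least $j$. By the minimality of the dual resolution, $F_j$ is generated in degrees at most $5-(5-j)=j$. Thus $A$ is Koszul of global dimension $5$. Moreover, $\RuHom_A(S_v,A)\cong DS_v(5)[-5]$ for every $v$, so $A$ is AS-regular over $A_0$ of Gorenstein parameter $5$. This proves (1).

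\smallskip
\emph{Connectedness.} By Lemma \ref{lem.def} (1), Example \ref{ex.qf} (2) and Theorem \ref{thm.ext} (2), $e_vAe_w\neq 0$ for all vertices $v,w$ of $R$. By Theorem \ref{thm.ext} (1), $eA(1-e)$ and $(1-e)Ae$ are nonzero. Hence any two vertices are joined by an oriented path, which is (3).

\smallskip
\emph{The ideal.} Let $I$ be the ideal given by Theorem \ref{thm.nil}, so that $I^2=0$. It is the sum of its pieces $I\cap e_v\Pi_ie_w$, so it is also a graded ideal of $A$. It contains the one dimensional space $Qe_{(h,0)}\subset eR'e_{(h,0)}\subset A_1$. We have $\dim_k\Pi_je=1+36j^2$ and $\dim_k\theta^mQ=(6m+3)(6m+9)$, so Theorem \ref{thm.nil} (3) gives
$$\dim_k(I\cap\Pi_{2m})\geq(1+36m^2)(6m+3)(6m+9)\geq 6^4m^4.$$
Since $\Pi_{2m}\subset A_{\leq 10m+4}$, we obtain (4) by summing over $m$.
\end{proof}

The theorem has the following consequences for finite dimensional algebras.

\begin{corollary}
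Let $k$ be a field of characteristic $0$. For every $n\geq 4$, there exists an indecomposable quasi-Fano algebra of dimension $n$ whose preprojective algebra has GK-dimension $n+1$ and is not semiprime.
\end{corollary}

\begin{proof}
For $n=4$, take the algebra $R'$ in the proof of Theorem \ref{thm.main}. The Kronecker algebra $B=\End_{\PP^1}(\cO\oplus\cO(1))$ is quasi-Fano of dimension $1$, with $\dim_k(\Pi B)_i=8i+4$. By Example \ref{ex.qf} (2), $R'\otimes B^{\otimes(n-4)}$ is quasi-Fano of dimension $n$, and its preprojective algebra $\Pi$ has GK-dimension $n+1$. If $0\neq a\in Q$, then $(a\otimes 1)\Pi(a\otimes 1)=0$.
\end{proof}

\begin{corollary}
Over any field of characteristic $0$, there exists an indecomposable finite dimensional self-injective Koszul algebra of finite complexity whose Yoneda algebra is not semiprime.
\end{corollary}

\begin{proof}
Take the Koszul dual of the algebra $A$ in Theorem \ref{thm.main}. The Koszul dual of an AS-regular Koszul algebra is self-injective \cite[Theorem 5.1]{MV}. Its Yoneda algebra is $A$, so its complexity is $\GKdim A$.
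\end{proof}

\begin{remark}
The ideal $I$ lies in the ideal generated by the idempotent $e$, and the corner $e\Pi e$ has much smaller growth than $\Pi$. Nothing of this kind is available when $A_0=k$. On the other hand, Theorem \ref{thm.main} shows that a proof of the conjecture of \cite{ATV} must use connectedness in an essential way: the Calabi-Yau property, the Koszul property and polynomial growth together do not exclude nilpotent ideals.
\end{remark}

\section{Appendix}

The characteristic of $k$ was used only to ensure that the point $M(0)$ never returns to the line $E$. In positive characteristic, this can be arranged by replacing the translation $\lambda\mapsto\lambda+1$ with an affine map of infinite order.

\begin{proposition}
Theorem \ref{thm.main} holds over every field $k$ which is not algebraic over a finite field.
\end{proposition}

\begin{proof}
We may assume that $k$ contains a rational function field $K=\mathbb F_p(c)$. Put $q:=1+c$, replace the last relation in \eqref{eq.rel} with
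$$a_1u_3=q\,a'_2u'_3+c\,a_3u_3,$$
and let $\Lambda$ be the resulting algebra over $k$. The modules $E$ and $M(\lambda)$ are defined as before.

The algebra $\Lambda$ is defined over $\fo=\mathbb F_p[c]_{(c)}$, and its special fiber is $\Lambda_0$. Lemma \ref{lem.comm} is valid over any field. The proof of Lemma \ref{lem.def}, without its last paragraph, gives the statements of that lemma over $K$, and hence over $k$.

In the proof of Lemma \ref{lem.move}, the last component becomes $r_4=\delta_{a_1}-q\delta_{a'_2}-c\delta_{a_3}$, and $r_4=qr_1+r_2-\mu r_3$ when $\mu=q\lambda+c$. Hence $\theta^iM(0)\cong M(q^i-1)$ for $i\geq 0$. Since $q^i\neq 1$ for $i\geq 1$, Proposition \ref{prop.line} remains true, and the proof of Theorem \ref{thm.main} applies without change.
\end{proof}

\end{document}
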